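\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\uu}{\underline{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
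\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Moments and the Cohen-Lenstra-Martinet distributions]{A short proof that moments determine the Cohen-Lenstra-Martinet distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Wood that the Cohen-Lenstra-Martinet distributions are determined by their moments, including the version for sequences of random modules. The number of homomorphisms between two finite modules over a maximal order is, after normalization, a Gaussian kernel on a lattice. Uniqueness follows from the positivity of this kernel, with no need to invert the moment equations. We then use a single idempotent in the group ring to reprove their formula for the Cohen-Martinet weights, their theorem on capitulation, and their Morita equivalence for the integral Hecke algebra.
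\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Wang and Wood \cite{WW} that the distributions conjectured for class groups by Cohen, Lenstra, and Martinet \cite{CL,CM} are determined by their moments. We also prove the other four theorems in the introduction of \cite{WW}. The proofs rely only on textbook results, and the facts we need about maximal orders are listed in Section~\ref{S:Not}.

Let $S$ be a set of primes, let $\fO$ be a maximal $\Z_S$-order in a semisimple $\Q$-algebra with primitive central idempotents $e_1,\dots,e_m$, and let $\uu\in\R^m$. For a finite $\fO$-module $G$, put $|G|^{\uu}=\prod_i|e_iG|^{u_i}$. The Cohen-Lenstra-Martinet random module $X$ is given by
\[
\P(X\cong G)=\frac{1}{Z\,|G|^{\uu}\,|\Aut(G)|},
\qquad
Z=\sum_G\frac{1}{|G|^{\uu}\,|\Aut(G)|}.
\]
We assume only that $X$ exists, i.e.\ that $Z<\infty$. This holds in the two cases considered in \cite{WW}, namely when $S$ is finite and all $u_i\geq0$, and when all $u_i>0$ \cite[Theorem 3.6]{CM}. In Section~\ref{S:Mom}, we prove the following two results.

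\begin{theorem}[The moments]\label{T:Mom}
For every finite $\fO$-module $H$, we have $\E(|\Sur(X,H)|)=|H|^{-\uu}$.
\end{theorem}

\begin{theorem}[Uniqueness and convergence]\label{T:Det}
Let $Y,Y_1,Y_2,\dots$ be random finite $\fO$-modules, and let $G$ be a finite $\fO$-module.
\begin{enumerate}
\item[(i)] Let $I$ be a two-sided ideal of finite index in $\fO$. If $\E(|\Sur(Y_n,H)|)\to|H|^{-\uu}$ for all finite $H$ with $IH=0$, then $\P(Y_n/IY_n\cong G)\to\P(X/IX\cong G)$.
\item[(ii)] If $S$ is finite and $\E(|\Sur(Y_n,H)|)\to|H|^{-\uu}$ for all finite $H$, then $\P(Y_n\cong G)\to\P(X\cong G)$.
\item[(iii)] For any $S$, if $\E(|\Sur(Y,H)|)=|H|^{-\uu}$ for all finite $H$, then $\P(Y\cong G)=\P(X\cong G)$.
\end{enumerate}
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{WW}, in the general forms given in Section 6 of that paper, where it is also shown that (ii) fails for infinite $S$. The difficulty lies in Theorem~\ref{T:Det}. Wang and Wood prove it by bounding the number of submodules of each type and then adapting \cite[Theorem 8.2]{Wood}. That result constructs analytic functions of several variables with prescribed zeros, estimates their coefficients, and recovers the probabilities inductively. Sawin \cite{Sawin} later gave a proof that passes to the kernel of a surjection onto $G$, then to its largest semisimple quotient, and then applies $q$-binomial inclusion-exclusion one simple module at a time. Sawin and Wood \cite{SW} invert the moment equations using M\"obius functions, and Van Peski \cite{VP} does so using Macdonald polynomials. These later methods give more than Theorem~\ref{T:Det}, such as explicit inversion formulas or results in other categories. There is also a short iterative argument of Ellenberg, Venkatesh, and Westerland \cite[Lemma 8.2]{EVW}. It needs $Z<2$ (compare \cite[Proposition 2.1]{Lee}), which already fails for $\fO=\Z_S$ with $S=\{3,5\}$ and $\uu=0$.

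Our proof does not solve the moment equations. We place the modules killed by $I$ at distinct points $x_G$ of a Euclidean lattice in such a way that
\[
\frac{|\Hom(G,H)|}{\sqrt{|\End(G)|\,|\End(H)|}}=\exp\left(-\tfrac12\|x_G-x_H\|^2\right).
\]
If two distributions have the same moments, then their rescaled difference is a null vector of this kernel. But the Gaussian kernel is strictly positive definite. The whole uniqueness argument is the one-paragraph proof of Proposition~\ref{P:Unique}. It treats all primes and all modules at once, and it uses no counts of submodules, M\"obius functions, or $q$-series identities.

Several ingredients are old. The formula for $|\Hom(G,H)|$ and the Fourier proof that the Gaussian kernel is positive definite are classical. For abelian $p$-groups, finite matrices $(|\Hom(G,H)|)$ were shown to be nonsingular by Constantine and Kulkarni \cite{CK}; see also \cite{KST} on their spectra, and \cite{Lvov} for a Hilbert space study of the functions $|\Sur(-,H)|$. Gaussian decay of the probabilities is also the first step for Heath-Brown \cite{HB} and for Delaunay and Jouhet \cite{DJ}. Theorem~\ref{T:Mom} is proved as in \cite{WW}, except that we include a proof of the count of extensions quoted there from \cite[Proposition 3.3]{CM}. The passage from uniqueness to convergence follows \cite[Theorem 8.3]{Wood} and \cite{WW}. The step that we believe to be new is the use of positivity to prove uniqueness.

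In Section~\ref{S:u}, we turn to group rings. The next result is \cite[Theorem 1.1]{WW}, in the general form given in Section 4 of that paper. (See Section~\ref{S:Not} for the notation.)

\begin{theorem}[The weights]\label{T:u}
Let $L/K_0$ be a Galois extension of number fields with group $\Gamma$ and rank $\uu$. Let $e$ be a central idempotent of $\Q[\Gamma]$ with $ee_1=0$, and let $S$ be good for $e$. Then every finite $e\Z_S[\Gamma]$-module $H$ satisfies
\[
|H|^{\uu}=\prod_{v\mid\infty}|H^{\Gamma_v}|.
\]
\end{theorem}

In particular, take $K_0=\Q$, $e=1-e_1$, and $S$ prime to $|\Gamma|$. The modules in question are then the finite $\Z_S[\Gamma]$-modules with $H^\Gamma=0$. Their probabilities are proportional to $(|H^{\Gamma_\infty}||\Aut_\Gamma(H)|)^{-1}$, and the moments in Theorems~\ref{T:Mom} and~\ref{T:Det} are $|H^{\Gamma_\infty}|^{-1}$.

In Section~\ref{S:NG}, we treat non-Galois fields. The two results below are Theorems 1.4 and 1.5 of \cite{WW}, in the general forms given in Sections 7 and 8 of that paper. In both, $\Gamma'$ is a subgroup of $\Gamma$, and $S$ is good for $e=e_{\Gamma/\Gamma'}$.

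\begin{theorem}[Class groups of subfields]\label{T:Cl}
Let $L/K_0$ be a Galois extension of number fields with group $\Gamma$, and let $K=L^{\Gamma'}$. Then no prime in $S$ divides $[K:K_0]$, we have $\Cl_K^S=\Cl_{K_0}^S\oplus\Cl^S_{K/K_0}$, and extension of ideals gives an isomorphism
\[
\Cl^S_{K/K_0}\stackrel{\sim}{\longrightarrow}(e\Cl_L^S)^{\Gamma'}.
\]
\end{theorem}

\begin{theorem}[The integral Hecke algebra]\label{T:Hecke}
The integral Hecke algebra $\fo$ is a maximal order, and $G\mapsto G^{\Gamma'}$ is an equivalence from $e\Z_S[\Gamma]$-modules to $\fo$-modules. In particular, each finite $\fo$-module $H$ is isomorphic to $G^{\Gamma'}$ for a finite $G$, unique up to isomorphism, and $\Aut_\Gamma(G)\cong\Aut_\fo(H)$.
\end{theorem}

In \cite{WW}, these last three theorems are proved by separate methods: a structure theorem from \cite{CM}, Tate cohomology of ideal groups, and the construction of a Morita context. We deduce all three from Lemma~\ref{L:Idem}, which says that taking invariants is multiplication by an idempotent that is itself a norm. Turning a group ring identity involving norms into a map of class groups is a familiar device; see \cite{Boltje,BFHP}.

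\section{Notation}\label{S:Not}

Throughout, $S$ is a non-empty set of primes, and $\Z_S$ is the ring of rational numbers whose denominators have no prime factor in $S$. Modules are left modules unless we say otherwise, and sums over modules run over isomorphism classes. We write $\Sur(G,H)$ for the set of surjective module homomorphisms from $G$ to $H$.

\subsection{Maximal orders}
We use the following facts about orders in finite dimensional semisimple $\Q$-algebras. The numbers refer to Reiner's book \cite{Reiner}.
\begin{enumerate}
\item[(F1)] A maximal order contains every central idempotent. Every finitely generated left or right module over it with no $\Z$-torsion is projective (10.5, 21.4, 21.5).
\item[(F2)] A $\Z_S$-order is maximal if and only if its completion at each $p\in S$ is a finite product of rings $M_l(\cD)$, where $\cD$ is the valuation ring of a finite dimensional division algebra $D$ over $\Q_p$ (10.5, 11.6, 12.8, 17.3).
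\item[(F3)] Such a ring $\cD$ has a prime element $\pi$ and a finite residue field, say of order $q$. Its non-zero one-sided ideals are the $\pi^j\cD=\cD\pi^j$, of index $q^j$. Every finitely generated left or right $\cD$-module is a direct sum of cyclic modules (13.2, 17.7).
\end{enumerate}

\begin{definition}
The \emph{blocks} of $\fO$ are the factors $M_l(\cD)$ in (F2), for all $p\in S$. For a block $\fp$, we let $q_\fp$ be the corresponding $q$, and for $j\geq1$ we let $U_{\fp,j}$ be the module of column vectors $(\cD/\pi^j\cD)^l$.
\end{definition}

A finite $\fO$-module is canonically a direct sum of modules over finitely many blocks, and the category of $M_l(\cD)$-modules is equivalent to that of $\cD$-modules. So every finite $\fO$-module is a direct sum of the indecomposable modules $U_{\fp,j}$. The multiplicities are unique by the Krull-Schmidt theorem.

\subsection{Group rings and number fields}
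This notation is needed only in Sections~\ref{S:u} and~\ref{S:NG}. Let $\Gamma$ be a finite group. There, the $e_i$ denote the primitive central idempotents of $\Q[\Gamma]$, with $e_1=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$. For each $i$, let $V_i$ be an irreducible complex representation with $e_iV_i=V_i$, and let $\varphi_i$ be its character. For a subgroup $\Delta$, we put
\[
\theta_i(\Delta)=\frac{\dim V_i^\Delta}{\dim V_i}=\frac{\langle\Ind_\Delta^\Gamma1,\varphi_i\rangle}{\varphi_i(1)},
\]
where the second equality is Frobenius reciprocity.

\begin{definition}
The set $S$ is \emph{good} for a central idempotent $e$ of $\Q[\Gamma]$ if $e\in\Z_S[\Gamma]$ and the order $e\Z_S[\Gamma]$ of $e\Q[\Gamma]$ is maximal. This can be checked one prime at a time, and it is automatic for primes not dividing $|\Gamma|$ \cite[41.1]{Reiner}. For a subgroup $\Gamma'$, we let $e_{\Gamma/\Gamma'}$ be the sum of the $e_i$ with $i\neq1$ and $\theta_i(\Gamma')>0$.
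\end{definition}

\begin{definition}
Let $L/K_0$ be Galois with group $\Gamma$, and let $\Gamma_v$ be a decomposition group at each infinite place $v$ of $K_0$. The \emph{rank} $\uu$ of $L/K_0$ is given by $u_i=\sum_{v\mid\infty}\theta_i(\Gamma_v)$ for $i\neq1$. We write $\Cl_K^S$ for the $S$-part of the class group of a number field $K$, and $\Cl^S_{K/K_0}$ for the kernel of the norm $\Cl_K^S\to\Cl_{K_0}^S$.
\end{definition}

\section{Moments of the random modules}\label{S:Mom}

In this section, we prove Theorems~\ref{T:Mom} and~\ref{T:Det}.

\subsection{Computing the moments}

\begin{proof}[Proof of Theorem~\ref{T:Mom}]
For finite $\fO$-modules $H$ and $B$, we have $|\Ext^1(H,B)|=|\Hom(H,B)|$. Indeed, by additivity it is enough to check this over $\cD$ with $H=\cD/\cD\pi^j$. Then the two groups are the cokernel and the kernel of $\pi^j$ on the finite group $B$.

For each $G$, the group $\Aut(G)$ acts on the set of exact sequences
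\[
0\longrightarrow B\stackrel{\iota}{\longrightarrow}G\stackrel{\phi}{\longrightarrow}H\longrightarrow0.
\]
The orbits are the classes in $\Ext^1(H,B)$ with middle term $G$, and the stabilizer of $(\iota,\phi)$ is $\{1+\iota h\phi: h\in\Hom(H,B)\}$. Each surjection $\phi$ with kernel isomorphic to $B$ occurs in $|\Aut(B)|$ sequences. Hence
\[
\sum_G\frac{\#\{\phi\in\Sur(G,H):\ker\phi\cong B\}}{|\Aut(G)|}
=\frac{|\Ext^1(H,B)|}{|\Hom(H,B)|\,|\Aut(B)|}=\frac1{|\Aut(B)|}.
\]
Every $G$ that contributes has $|G|^{\uu}=|B|^{\uu}|H|^{\uu}$. Dividing by $Z|B|^{\uu}|H|^{\uu}$ and summing over $B$ gives the theorem.
\end{proof}

\subsection{Modules as lattice points}
Fix a two-sided ideal $I$ of finite index in $\fO$, let $R=\fO/I$, and let $\cC$ be the set of isomorphism classes of finite $R$-modules. Since $I$ contains a positive integer, only finitely many of the $U_{\fp,j}$ lie in $\cC$. Let $d$ be their number.

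\begin{lemma}\label{L:Lattice}
There are a lattice $\Lambda\subset\R^d$ and an injection $G\mapsto x_G$ from $\cC$ to $\Lambda$ such that
\[
|\Hom(G,H)|=\exp\langle x_G,x_H\rangle
\]
for all $G,H\in\cC$. Moreover, $|\Aut(G)|\geq4^{-d}|\End(G)|$ for all $G\in\cC$.
\end{lemma}

\begin{proof}
Index the coordinates of $\R^d$ by the pairs $(\fp,j)$ with $U_{\fp,j}\in\cC$. If $(\fp,j)$ is an index, then so is $(\fp,j')$ for $1\leq j'\leq j$. Let the $(\fp,j)$ coordinate of $x_G$ be $\sqrt{\log q_\fp}$ times the number of summands $U_{\fp,k}$ of $G$ with $k\geq j$. Then $x_G$ determines $G$, and it lies in $\Lambda=\prod_{(\fp,j)}\Z\sqrt{\log q_\fp}$. Both sides of the asserted identity are multiplicative under direct sums in each variable. For $G=U_{\fp,j}$ and $H=U_{\fp',k}$, both sides are $q_\fp^{\min(j,k)}$ if $\fp=\fp'$, and $1$ otherwise.

An element of $\End(G)$ is a unit if and only if it is a unit modulo the Jacobson radical. The quotient by the radical is a product of at most $d$ matrix rings over finite fields, one for each isomorphism type of indecomposable summand of $G$. In each of these, the proportion of units is at least $\prod_{k\geq1}(1-2^{-k})\geq1/4$.
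\end{proof}

We note two consequences. Since $|e_iG|=|\Hom(e_iR,G)|$, there is a vector $w\in\R^d$ with
\begin{equation}\label{E:Linear}
|G|^{-\uu}=\exp\langle w,x_G\rangle\qquad\text{for all }G\in\cC.
\end{equation}
Since the inner product is symmetric, we also have $|\Hom(G,R)|=|\Hom(R,G)|=|G|$.

\subsection{Uniqueness and convergence}
Sorting homomorphisms by their images gives
\begin{equation}\label{E:HomSur}
|\Hom(G,H)|=\sum_{H'}|\Sur(G,H')|,
\end{equation}
where $H'$ runs over all the submodules of $H$. So, by induction on $|H|$, the averages of the functions $|\Hom(-,H)|$ for $H\in\cC$ and those of the functions $|\Sur(-,H)|$ determine each other.

\begin{proposition}\label{P:Unique}
There is at most one function $\nu:\cC\to[0,\infty)$ such that
\[
\sum_{G\in\cC}\nu(G)\,|\Sur(G,H)|=|H|^{-\uu}\qquad\text{for all }H\in\cC.
\]
\end{proposition}

\begin{proof}
Let $\delta$ be the difference of two such functions, and put $a_G=\delta(G)\exp(\frac12\|x_G\|^2)$. The term $G=H$ shows that each of the two functions is at most $|H|^{-\uu}/|\Aut(H)|$ at $H$. So Lemma~\ref{L:Lattice} and \eqref{E:Linear} give
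\[
|a_G|\leq4^d\exp\left(\langle w,x_G\rangle-\tfrac12\|x_G\|^2\right).
\]
The $x_G$ are distinct lattice points, so $\sum_G|a_G|<\infty$. Thus
\[
\Phi(t)=\sum_{G\in\cC}a_G\exp\left(\sqrt{-1}\,\langle t,x_G\rangle\right)
\]
is a continuous function on $\R^d$, periodic under the dual lattice $2\pi\Lambda^*$, and the $a_G$ are among its Fourier coefficients. The standard Gaussian measure $\gamma$ on $\R^d$ has characteristic function $\exp(-\frac12\|x\|^2)$. Therefore
\[
\int_{\R^d}|\Phi|^2\,d\gamma
=\sum_{G,H}a_Ga_H\exp\left(-\tfrac12\|x_G-x_H\|^2\right)
=\sum_H\delta(H)\sum_G\delta(G)\,|\Hom(G,H)|,
\]
where the double sums converge absolutely. Each inner sum on the right is $0$ by \eqref{E:HomSur}. Hence $\Phi=0$, so every $a_G$ is $0$, and $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Det}]
(i) Let $\nu_n$ and $\mu$ be the distributions of $Y_n/IY_n$ and $X/IX$ on $\cC$. Reducing a module modulo $I$ does not change its homomorphisms to any $H\in\cC$. So the hypothesis, Theorem~\ref{T:Mom}, and \eqref{E:HomSur} give
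\begin{equation}\label{E:Limit}
\lim_{n\to\infty}\sum_{G}\nu_n(G)|\Hom(G,H)|=\sum_G\mu(G)|\Hom(G,H)|<\infty\qquad\text{for all }H\in\cC.
\end{equation}
The space $[0,1]^{\cC}$ is sequentially compact, so it is enough to show that every pointwise limit $\nu$ of a subsequence of the $\nu_n$ is equal to $\mu$. Fix $H\in\cC$. Applying \eqref{E:Limit} to $H\oplus R$, we find a constant $c$ such that, for all large $n$ and all $G\in\cC$,
\[
\nu_n(G)|\Hom(G,H)|=\frac{\nu_n(G)|\Hom(G,H\oplus R)|}{|G|}\leq\frac{c}{|G|}.
\]
The sum $\sum_{G\in\cC}|G|^{-1}$ is a product of $d$ convergent geometric series. So dominated convergence in \eqref{E:Limit} shows that $\nu$ and $\mu$ give the same average to every $|\Hom(-,H)|$, and hence to every $|\Sur(-,H)|$. By Theorem~\ref{T:Mom} and Proposition~\ref{P:Unique}, we have $\nu=\mu$.

(ii) Let $b=\prod_{p\in S}p$ and $I=b|G|\fO$. If $M$ is a finite $\fO$-module with $M/IM\cong G$, then $|G|M=b|G|M$. Since $b$ acts nilpotently on $M$, this forces $|G|M=0$, and so $IM=0$. Thus $M/IM\cong G$ if and only if $M\cong G$, and (i) applies.

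(iii) By (i) for a constant sequence, $\P(Y/k!Y\cong G)=\P(X/k!X\cong G)$ for all $k\geq1$. Since $X$ and $Y$ are finite, $\P(k!X\neq0)$ and $\P(k!Y\neq0)$ tend to $0$ as $k\to\infty$, and the result follows.
\end{proof}

\begin{remark}
Proposition~\ref{P:Unique} holds, with the same proof, for any moments $M_H$ such that $\sum_{H\in\cC}M_H|\End(H)|^{-1/2}<\infty$. For a finite abelian group we have $|\End(H)|=|H|\,|{\wedge^2}H|^2$, and $\sum_{H\in\cC}|H|^{-1/2}$ converges. So the argument also covers the moments $M_H=O(|{\wedge^2}H|)$ of \cite[Theorem 8.3]{Wood}.
\end{remark}

\section{Invariants and the weights \texorpdfstring{$|H|^{\uu}$}{|H|u}}\label{S:u}

In this section, we express invariants as the image of an idempotent and deduce Theorem~\ref{T:u}. Let $S$ be good for a central idempotent $e$ of $\Q[\Gamma]$, and put $\fO=e\Z_S[\Gamma]$. Let $\Delta$ be a subgroup of $\Gamma$, and put $N=\sum_{\sigma\in\Delta}\sigma$. For $y\in\Z_S[\Gamma]$ and any $\Z_S[\Gamma]$-module $M$, we have
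\begin{equation}\label{E:Kill}
yN=0\quad\Longrightarrow\quad yM^\Delta=0,
\end{equation}
because $yN=0$ says that the coefficients of $y$ sum to zero on each left coset of $\Delta$.

If $|\Delta|$ is invertible in $\Z_S$, then $eN/|\Delta|$ projects $M$ onto $(eM)^\Delta$. The following lemma supplies a substitute in general.

\begin{lemma}\label{L:Idem}
There is an idempotent $f\in N\fO$ with the following properties.
\begin{enumerate}
\item[(i)] We have $fN=eN$, and $fM=(eM)^\Delta$ for every $\Z_S[\Gamma]$-module $M$.
\item[(ii)] In a block $M_l(\cD)$ of $e_i\fO$, the image of $f$ is conjugate to a diagonal matrix with $l\theta_i(\Delta)$ entries $1$ and all other entries $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\Z_S[\Gamma]$ fixed by $\Delta$ on the left are those of $N\Z_S[\Gamma]$. Multiplying by $e$ gives $\fO^\Delta=N\fO$. So the right $\fO$-module $\fO/N\fO$ has no $\Z$-torsion, and it is projective by (F1). The right ideal $N\fO$ is therefore a direct summand of $\fO$, i.e.\ $N\fO=f\fO$ for an idempotent $f$.

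Since $eN\in f\fO$, we have $fN=feN=eN$. By \eqref{E:Kill}, the elements $f$ and $e$ agree on $M^\Delta$, so $(eM)^\Delta\subseteq fM$. The reverse inclusion holds because $f\in N\fO$. This proves (i).

By (F3), the image and kernel of $f$ on $\cD^l$ are free right $\cD$-modules. So $f$ is conjugate to a diagonal matrix with $r$ entries $1$ and the rest $0$, for some $r$. The algebras $M_l(D)$ and $\End_\C(V_i)$ are both obtained from $e_i\Q[\Gamma]$ by extending scalars from its center. Hence the ratio $\dim(fA)/\dim(A)$ is the same for these two algebras $A$. This says that $r/l=\dim(fV_i)/\dim(V_i)$, which is $\theta_i(\Delta)$ by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:u}]
Both sides are multiplicative under direct sums, so we may take $H=(\cD/\pi^j\cD)^l$ for a block $M_l(\cD)$ of some $e_i\fO$. Lemma~\ref{L:Idem} with $\Delta=\Gamma_v$ gives $|H^{\Gamma_v}|=|fH|=|H|^{\theta_i(\Gamma_v)}$. The product over $v$ is $|H|^{u_i}=|H|^{\uu}$.
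\end{proof}

\section{The non-Galois case}\label{S:NG}

In this section, we prove Theorems~\ref{T:Cl} and~\ref{T:Hecke}. We use the notation of Section~\ref{S:u} with $\Delta=\Gamma'$ and $e=e_{\Gamma/\Gamma'}$, and we write the idempotent of Lemma~\ref{L:Idem} as $f=Na$ with $a\in\fO$.

\subsection{Class groups of subfields}

\begin{proof}[Proof of Theorem~\ref{T:Cl}]
Let $n=[K:K_0]$, and let $T$ be the sum of a set of representatives for the left cosets of $\Gamma'$, so that $TN=\sum_{\gamma\in\Gamma}\gamma$. If $\theta_i(\Gamma')=0$, then $N$ kills $V_i$, and so $e_iN=0$. Hence
\begin{equation}\label{E:Norm}
(1-f)N=(1-e)N=e_1N=\tfrac1nTN.
\end{equation}
The left side lies in $\Z_S[\Gamma]$, so $1/n\in\Z_S$. Extension of ideals from $K_0$ to $K$ followed by the norm is multiplication by $n$, so $\Cl_K^S=\Cl_{K_0}^S\oplus\Cl_{K/K_0}^S$.

For a number field $F$, let $J_F$ and $P_F$ be its groups of fractional ideals and of principal fractional ideals, written additively and tensored with $\Z_S$. Thus $\Cl_F^S=J_F/P_F$. Extension of ideals gives inclusions $J_{K_0}\subseteq J_K\subseteq J_L$, under which the norms $J_L\to J_K$ and $J_K\to J_{K_0}$ are multiplication by $N$ and by $T$. Let $i_*:\Cl_K^S\to\Cl_L^S$ be the map induced by inclusion.

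Since $f=Na$, we have $fJ_L\subseteq J_K$ and $fP_L\subseteq P_K$. So $f$ induces a map $\rho:\Cl_L^S\to\Cl_K^S$ with $i_*\rho=f$. Its image lies in $\Cl_{K/K_0}^S$, because $Tf=|\Gamma|e_1a=0$. By \eqref{E:Norm} and \eqref{E:Kill}, every $x\in J_K$ satisfies
\[
x=fx+\tfrac1nTx.
\]
If the class of $x$ is in $\Cl_{K/K_0}^S$, then $\frac1nTx\in P_{K_0}\subseteq P_K$. So $\rho i_*$ is the identity on $\Cl^S_{K/K_0}$. Therefore $i_*$ is injective on $\Cl^S_{K/K_0}$, and it maps this group onto $i_*\rho(\Cl_L^S)=f\Cl_L^S=(e\Cl_L^S)^{\Gamma'}$.
\end{proof}

\subsection{The integral Hecke algebra}

We recall the definition from \cite[Section 8]{WW}.

\begin{definition}
Let $\varepsilon=N/|\Gamma'|\in\Q[\Gamma]$. The \emph{integral Hecke algebra} $\fo$ is the set of elements of $\fO\varepsilon$ fixed by $\Gamma'$ on the left, with the multiplication of $\Q[\Gamma]$. For an $\fO$-module $G$, an element $z\varepsilon\in\fo$ with $z\in\fO$ acts on $G^{\Gamma'}$ as $z$ does. This is independent of the choice of $z$ by \eqref{E:Kill}.
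\end{definition}

\begin{proof}[Proof of Theorem~\ref{T:Hecke}]
Lemma~\ref{L:Idem}(i) gives $\fo=f\fO\varepsilon$ and $f\varepsilon=e\varepsilon$, and $f=Na$ gives $\varepsilon f=f$. It follows that $x\mapsto x\varepsilon$ and $y\mapsto yf$ are inverse bijections between $f\fO f$ and $\fo$, and that $(x\varepsilon)(x'\varepsilon)=xx'\varepsilon$ for $x,x'\in f\fO f$. So $\fo$ is a ring isomorphic to $f\fO f$. Under this isomorphism, the $\fo$-module $G^{\Gamma'}$ is the $f\fO f$-module $fG$.

By Lemma~\ref{L:Idem}(ii) and the definition of $e$, in every block $M_l(\cD)$ of $\fO$ the image of $f$ is conjugate to a diagonal idempotent of some rank $r\geq1$. So $fM_l(\cD)f\cong M_r(\cD)$, and $f\fO f$ is a maximal order by (F2). Also, $f$ generates each block as a two-sided ideal. Hence the finitely generated $\Z_S$-module $\fO/\fO f\fO$ has zero completion at every $p\in S$, and so $\fO f\fO=\fO$.

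For any idempotent $f$ in a ring $\fO$ with $\fO f\fO=\fO$, the functor $G\mapsto fG$ is an equivalence from $\fO$-modules to $f\fO f$-modules, with inverse $H\mapsto\fO f\otimes_{f\fO f}H$ \cite[(18.30)]{Lam}. Both functors preserve finiteness here, since $\fO f$ is finitely generated over $\Z_S$. This proves the theorem.
\end{proof}

\begin{remark}
If $H=G^{\Gamma'}$ for a finite $\fO$-module $G$, then $|e_iH|=|e_iG|^{\theta_i(\Gamma')}$ by Lemma~\ref{L:Idem}. So $X^{\Gamma'}$ is the Cohen-Lenstra-Martinet random $\fo$-module with parameters $u_i/\theta_i(\Gamma')$. By Theorem~\ref{T:Cl}, this is the distribution that the conjectures predict for $\Cl^S_{K/K_0}$, as found in \cite[Section 8]{WW}.
\end{remark}

\end{document}
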